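\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Expanding Ricci solitons with constant scalar curvature]{Rigidity of four-dimensional gradient expanding Ricci solitons with constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete $4$-dimensional gradient expanding Ricci soliton with constant scalar curvature is rigid: either it is Einstein, or its universal cover is, up to scaling, one of $\mathbb{H}^3\times\mathbb{R}$, $\mathbb{H}^2\times\mathbb{R}^2$ and $\mathbb{R}^4$. We assume no curvature bound, no K\"ahler structure and no properness of the potential. Together with the theorem of Cheng and Zhou on shrinking solitons, this settles the rigidity problem for gradient Ricci solitons with constant scalar curvature in dimension four. The main tool is a pointwise differential inequality on the focal surface of the potential.
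\end{abstract}

\keywords{gradient Ricci solitons; expanding solitons; constant scalar curvature; isoparametric functions; rigidity}
\subjclass[2020]{Primary 53C24, 53C25; Secondary 53E20, 58J50.}

\maketitle

\section{Introduction}

A connected Riemannian manifold $(M^n,g)$ is a \emph{gradient Ricci soliton} if
\begin{equation}\label{sol}
Ric+\nabla^2f=\lambda g
\end{equation}
for a smooth function $f$, the potential, and a constant $\lambda$. The soliton is \emph{shrinking}, \emph{steady} or \emph{expanding} according as $\lambda>0$, $\lambda=0$ or $\lambda<0$. These metrics generate self-similar solutions of the Ricci flow \cite{Hamilton}. Following Petersen and Wylie \cite{PW}, a complete soliton with $\lambda\neq0$ is called \emph{rigid} if its universal cover is a product $N^k\times\mathbb{R}^{n-k}$, where $Ric_N=\lambda g_N$ and $f$ equals $\frac{\lambda}{2}|x|^2$ on the Euclidean factor, up to a constant.

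This article concerns expanding solitons of dimension four. Up to scaling, the simply connected rigid ones are:
\begin{itemize}
\item[(i)] the negative Einstein manifolds, with scalar curvature $R=4\lambda$;
\item[(ii)] the product $\mathbb{H}^3\times\mathbb{R}$, with $R=3\lambda$;
\item[(iii)] the product $\mathbb{H}^2\times\mathbb{R}^2$, with $R=2\lambda$;
\item[(iv)] the Gaussian soliton $\mathbb{R}^4$, with $R=0$.
\end{itemize}
Every rigid soliton has constant scalar curvature. The converse problem, which goes back to the work of Petersen and Wylie, asks \emph{whether a complete nonsteady gradient Ricci soliton with constant scalar curvature must be rigid}. The answer is yes in dimension three \cite{PW2}. In any dimension, Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG} showed that $R/\lambda$ is an integer, and that the soliton is rigid if its Ricci tensor has constant rank.

For shrinking solitons the problem is known as Cao's conjecture. Cheng and Zhou \cite{CZ} proved it in dimension four. Dimension five is due to Li, Ou, Qu and Wu \cite{LOQW} and to Hor\'acio \cite{H2}. Li, Li, Ou, Qu, Wu and Zhou \cite{LLOQWZ} proved it in all dimensions when the minimum set of $f$ is totally geodesic. The parallel problem for quasi-Einstein manifolds was studied by He, Petersen and Wylie \cite{HPW}, and Costa, Ribeiro Jr and Zhou \cite{CRZ} solved it for compact $4$-manifolds with boundary; see also \cite{H3}.

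Less is known for expanding solitons. The K\"ahler case was settled recently in \cite{H1,HLOWZ}. To our knowledge, the Riemannian problem has remained open in every dimension $n\geq4$. Two neighboring statements with $\lambda<0$ are false: there are non-rigid homogeneous expanding solitons that are not gradient \cite{Lauret}, and non-rigid $4$-dimensional quasi-Einstein manifolds with constant scalar curvature \cite{HPW}.

We solve the problem in dimension four. As for shrinking solitons, all the difficulty lies in the value $R=2\lambda$.

\begin{theorem}\label{thmA}
Let $(M^4,g,f,\lambda)$ be a complete gradient expanding Ricci soliton with constant scalar curvature $R=2\lambda$. Then it is rigid, and its universal cover is isometric, up to scaling, to $\mathbb{H}^2\times\mathbb{R}^2$.
\end{theorem}

When $R=2\lambda$, the critical set $N$ of $f$ is a complete minimal surface, called the \emph{focal surface}. A shrinking soliton has finite weighted volume and a compact focal set. In Theorem \ref{thmA} the weight $e^{-f}$ grows, and $N$ may have exponential area growth, as it does in Example (iii). We therefore look for pointwise information on $N$. It is provided by the next result, which holds for both signs of $\lambda$.

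\begin{theorem}\label{thmB}
Let $(M^4,g,f,\lambda)$ be a complete gradient Ricci soliton with constant scalar curvature $R=2\lambda\neq0$. Let $4s$ be the squared norm of the second fundamental form of its focal surface $N$. Then $N$ has Gauss curvature $K=\lambda+s$. Moreover, on $\{s>0\}\subset N$ there is a smooth tangent vector field $v$ such that
\begin{equation}\label{main}
3\Delta_N\ell+9|\nabla\ell|^2+8\la\nabla\ell,v\ra+3|v|^2+\lambda+9s+\frac{(m-2s)^2}{s}\leq0,
\end{equation}
where $\ell=\frac12\log s$ and $m=\dv v+2K$.
\end{theorem}

The field $v$ measures the rotation of the principal directions of $N$, and $m$ is, up to sign, the curvature of its normal bundle. Theorem \ref{thmA} leads to the following classification.

\begin{corollary}\label{corA}
A complete $4$-dimensional gradient expanding Ricci soliton has constant scalar curvature if and only if its universal cover is, up to scaling, one of the solitons {\rm (i)--(iv)}.
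\end{corollary}

Combined with \cite{CZ}, this completes the picture in dimension four.

\begin{corollary}\label{corB}
A complete $4$-dimensional gradient Ricci soliton with constant scalar curvature is rigid if $\lambda\neq0$, and Ricci-flat if $\lambda=0$.
\end{corollary}

\begin{remark}
The proof of Theorem \ref{thmB} uses that $N$ has dimension two and codimension two. It does not decide the problem for expanding solitons of dimension $n\geq5$.
\end{remark}

Let us describe the proofs. We start from the idea of Cheng and Zhou \cite{CZ} and of Costa, Ribeiro Jr and Zhou \cite{CRZ}. Constant scalar curvature makes the potential isoparametric and fixes $\tr P$ and $\tr P^2$, where $P=Ric/\lambda$. The only free spectral invariant is then $\tr P^3$. The level sets are three-dimensional, so the Gauss equation expresses the curvature term of the Bochner formula through this invariant. Lemma \ref{lemD} is the form of their computation that we need. For $\lambda>0$ it already yields rigidity. For $\lambda<0$ it only bounds $|\nabla P|$.

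We then expand this identity around $N$. The plan of proving rigidity by showing that the focal set is totally geodesic has been used for shrinking solitons in \cite{LOQW,LLOQWZ,H2}. The closest of these to our approach is \cite{H2}, which also rests on a Bochner identity. Here the second-order term of the expansion, averaged over the normal circle at a single point of $N$, gives \eqref{main}.

For $\lambda=-1$, inequality \eqref{main} shows that the second fundamental form vanishes either everywhere or nowhere. In the second case it forces the bottom of the spectrum of $N$ to be at least $\frac{11}{36}$. But $K\geq-1$, so a theorem of S.-Y. Cheng bounds it by $\frac14$. Hence $N$ is totally geodesic. A second local argument shows that $\tr P^3-2$ then vanishes to infinite order along $N$, and therefore everywhere.

Section \ref{secPre} fixes notation and recalls the structure of the focal set. Section \ref{secKey} contains the identities on the level sets. Theorem \ref{thmB} is proved in Section \ref{secB}, and Theorem \ref{thmA} and the corollaries in Section \ref{secA}. The appendix justifies the expansions in polar coordinates.

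\section{Preliminaries}\label{secPre}

\subsection{Background}
We write $\Rm(Y,W)=\nabla^2_{Y,W}-\nabla^2_{W,Y}$, so that $\la\Rm(Y,W)W,Y\ra$ is the sectional curvature for orthonormal $Y,W$. Symmetric $2$-tensors are identified with endomorphisms. For such a tensor $T$ we set
\[
(\Rm*T)Y=\sum_i\Rm(Y,e_i)Te_i.
\]

Let $V$ be an oriented Euclidean plane and $J$ its rotation by $\pi/2$. For an endomorphism $E$ of $V$, let $E^\circ$ denote its traceless symmetric part. In a positive orthonormal basis, a traceless symmetric $X$ is represented by the complex number $\xi=X_{11}+iX_{12}$. Then $JX$ is represented by $i\xi$, and
\begin{equation}\label{alg}
XJ=-JX,\qquad X^2=|\xi|^2I,\qquad |X|^2=2|\xi|^2 .
\end{equation}

We shall use the following eigenvalue comparison. It is trivial for closed surfaces.

\begin{proposition}[\cite{Cheng}]\label{propCheng}
If $N$ is a complete surface with Gauss curvature $K\geq-1$, then
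\[
\inf_{0\neq\varphi\in C_c^\infty(N)}\frac{\int_N|\nabla\varphi|^2}{\int_N\varphi^2}\leq\frac14 .
\]
\end{proposition}

\subsection{Gradient Ricci Solitons}
Set $\Delta_f=\Delta-\nabla_{\nabla f}$. On any gradient Ricci soliton, the function $R+|\nabla f|^2-2\lambda f$ is constant, and
\begin{equation}\label{std}
\Delta_fR=2\lambda R-2|Ric|^2,\qquad \Delta_fRic=2\lambda Ric-2\Rm*Ric;
\end{equation}
see \cite{Hamilton,PW2}. Rigidity will be detected by the following criterion.

\begin{proposition}[\cite{PW}]\label{propPW}
A complete gradient expanding Ricci soliton with constant scalar curvature and $\lambda g\leq Ric\leq0$ is rigid.
\end{proposition}

From now on $M^n$ is complete, $\lambda\neq0$, $R=k\lambda$ is constant and $f$ is nonconstant. After adding a constant to $f$, the function $F=f/\lambda$ satisfies $|\nabla F|^2=2F$. Put
\[
r=\sqrt{2F},\qquad N=\{r=0\},\qquad P=\lambda^{-1}Ric,\qquad Q=I-P=\nabla^2F .
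\]
Differentiating $|\nabla F|^2=2F$ and using \eqref{std}, we get
\begin{equation}\label{traces}
Q\nabla F=\nabla F,\qquad \tr P=|P|^2=k,\qquad \tr Q=|Q|^2=n-k .
\end{equation}
In particular, $F$ is isoparametric. Since $\Delta_f|P|^2=0$, we also have the Bochner formula
\begin{equation}\label{bochner}
|\nabla P|^2=2\la\Rm*P,P\ra-2k\lambda .
\end{equation}

The next lemma collects known properties of focal sets (cf. \cite{Wang,GT,FG}). For a normal vector $\nu$ of $N$, we write $A_\nu Y=(\nabla_Y\nu)^\top$.

\begin{lemma}\label{lemN}
\begin{enumerate}
\item $N$ is a nonempty, properly embedded submanifold of dimension $k$, and $P|_N$ is the orthogonal projection onto $TN$.
\item $r$ is the distance to $N$, and the integral curves of $\partial_r=\nabla r$ are the normal geodesic rays.
\item Along $N$ the tensor $\nabla Q$ is totally symmetric. Its only nonzero components have two tangent entries and one normal entry, and $\nabla_\nu Q=A_\nu\oplus0$. In particular, $\tr A_\nu=0$.
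\end{enumerate}
\end{lemma}

\begin{proof}
Where $r>0$ we have $|\nabla r|=1$, so the integral curves of $\nabla r$ are geodesics. By completeness, they reach $N$ backwards in time $r$. Hence $N\neq\emptyset$ and $r=\operatorname{dist}(\cdot,N)$.

Differentiating $Q\nabla F=\nabla F$ at $y\in N$ gives $Q_y^2=Q_y$, so $Q_y$ is a projection of rank $n-k$. Extend a basis of its image to vector fields $Y_j$. Near $y$, the equations $Y_jF=0$ define a $k$-dimensional submanifold that contains $N$ and is tangent to $\ker Q_y$. On this submanifold $|\nabla F|=|Q\nabla F|\leq\frac12|\nabla F|$ near $y$, so it coincides with $N$. This proves (1).

A short normal geodesic is the unique shortest path from its endpoint to $N$. It is therefore an integral curve of $\nabla r$, and (2) follows.

Finally, $(\nabla_YQ)W-(\nabla_WQ)Y=\Rm(Y,W)\nabla F$ vanishes on $N$. Differentiating the normal projection $Q|_N$ along $N$ determines all components of $\nabla Q$ with a tangent entry. The purely normal components vanish because $F(\exp t\nu)=t^2|\nu|^2/2$. Since $\tr Q$ is constant, $\tr A_\nu=0$.
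\end{proof}

The following fact was proved for shrinking solitons in \cite{FG}. It holds for both signs of $\lambda$.

\begin{proposition}\label{propk1}
The value $k=1$ does not occur.
\end{proposition}

\begin{proof}
If $k=1$, then $\tr A_\nu=0$ means $A_\nu=0$, so $\nabla P=0$ on $N$. Also $\la\Rm*P,P\ra=0$ on $N$, because $P$ has rank one there. Then \eqref{bochner} gives $\lambda=0$.
\end{proof}

\section{Key Lemmas}\label{secKey}

In this section $n=4$ and $k=2$. Let $\Sigma$ be a level set of $r>0$. A prime denotes the covariant derivative along $\partial_r$. Since $P\partial_r=0$, we may regard $P$ and $Q$ as endomorphisms of $T\Sigma$, and the shape operator of $\Sigma$ is $S=Q/r$.

By \eqref{traces}, the eigenvalues of $Q$ on $T\Sigma$ satisfy $\sum q_i=\sum q_i^2=1$. Hence, whenever $\{i,j,l\}=\{1,2,3\}$,
\[
q_iq_j=q_l^2-q_l,\qquad (1-q_i)(1-q_j)=q_l^2 .
\]
It follows that the smooth function $D=\frac13(\tr P^3-2)$ satisfies
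\begin{equation}\label{Dalg}
D=q_l^2(1-q_l)=-q_1q_2q_3\geq0,\qquad \sum q_i^3=1-3D,\qquad |PQ|^2=2D .
\end{equation}
In particular, $D=0$ exactly where all eigenvalues of $P$ belong to $\{0,1\}$.

\begin{lemma}\label{lemD}
On $\{r>0\}$ we have
\begin{equation}\label{gauss}
Ric^\Sigma=\lambda P+\frac{Q'}{r},\qquad \dv^\Sigma Q=0,
\end{equation}
and
\begin{equation}\label{eqD}
|Q'|^2+|\nabla^\Sigma Q|^2=\frac{4D'}{r}-12\lambda D .
\end{equation}
\end{lemma}

\begin{proof}
The Riccati equation reads $\Rm(\cdot,\partial_r)\partial_r=-S'-S^2$. As $\tr S=1/r$, the Gauss equation gives
\[
Ric^\Sigma=\lambda P+S'+(\tr S)S=\lambda P+Q'/r .
\]
The Codazzi equation gives $\dv^\Sigma Q=0$, because $Ric(\partial_r)=0$ and $\tr S$ is constant on $\Sigma$.

Thus $\Sigma$ has scalar curvature $2\lambda$. Since $\dim\Sigma=3$, the coordinate planes of an eigenbasis of $Q$ have sectional curvatures
\[
K^\Sigma_{ij}=\lambda-Ric^\Sigma_{ll}=\lambda q_l-\frac{Q'_{ll}}{r}
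\quad\text{in }\Sigma,\qquad
K_{ij}=K^\Sigma_{ij}-\frac{q_iq_j}{r^2}\quad\text{in }M.
\]
By \eqref{Dalg}, $\tr(Q^2Q')=-D'$, and so
\[
\la\Rm*P,P\ra=2\sum_{l}K_{ij}q_l^2=2\Big(\lambda-3\lambda D+\frac{D'}{r}+\frac{D}{r^2}\Big).
\]
For $Y\in T\Sigma$ we have $(\nabla_YP)\partial_r=-PQY/r$. Hence
\[
|\nabla P|^2=|Q'|^2+|\nabla^\Sigma Q|^2+4D/r^2 .
\]
Inserting the last two formulas in \eqref{bochner} yields \eqref{eqD}.
\end{proof}

\begin{remark}
For $\lambda>0$, \eqref{eqD} shows that $e^{-3\lambda r^2/2}D$ is nondecreasing along normal rays. As $D$ is bounded, it vanishes, in agreement with \cite{CZ}. For $\lambda<0$ this monotonicity is compatible with $D>0$.
\end{remark}

We now work near a point of $N$. There $P$ has two eigenvalues close to $1$. Let $V$ be the corresponding smooth plane bundle, so that $V|_N=TN$. Let $\cD$ be the connection on $V$ obtained by projecting $\nabla$, and let $J$ be the rotation given by a local orientation of $V$. We write $V^\perp=\operatorname{span}\{\partial_r,e\}$, with $e\in T\Sigma$ a unit vector. Then
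\[
Pe=we,\qquad Q_V:=Q|_V=\frac w2I+X,
\]
where the function $w=\tr P|_{V^\perp}$ and the traceless symmetric endomorphism $X$ of $V$ are smooth across $N$. From $\sum q_i^2=1$ and \eqref{Dalg},
\begin{equation}\label{wX}
|X|^2=2w-\frac32w^2,\qquad D=w(1-w)^2 .
\end{equation}

The derivatives of $e$ are recorded by $U,Z\in V$ and an endomorphism $B$ of $V$:
\[
U=\nabla^\Sigma_ee,\qquad Z=e',\qquad BY=\nabla^\Sigma_Ye\quad(Y\in V).
\]
We decompose $B=\kappa I+h+\tau J$, with $h=B^\circ$. We also set
\[
L=\Big(1-\frac32w\Big)I-X,\qquad G=\frac{Q_V^2}{r^2}+BB^{T}+U\otimes U+Z\otimes Z .
\]
Below, $\{e_1,e_2\}$ is a positive orthonormal frame of $V$, and $K_V$ is the sectional curvature of $V$ in $M$. We write $X'=\cD_{\partial_r}X$, and $\cD^VU$ is the endomorphism $Y\mapsto\cD_YU$ of $V$.

\begin{lemma}\label{lemId}
For small $r>0$ and $Y\in V$,
\begin{align}
\frac{4D'}{r}-12\lambda D&=\frac32|\nabla w|^2+|\cD X|^2+2|LB|^2+2|LU|^2+2|LZ|^2,\label{ia}\\
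(2-3w)\kappa&=e(w)+\la X,h\ra,\label{ib}\\
LU&=-\sum_a\Big((\cD_{e_a}X)e_a+\frac12e_a(w)e_a\Big),\label{ic}\\
\frac1r\la LZ,Y\ra&=\sum_a\la(\cD_{e_a}B)Y,e_a\ra+\la BU,Y\ra-\la BY,U\ra-2Y(\kappa),\label{id}\\
\cD_eh&=-\frac{X'}{r}+\lambda X+(\cD^VU)^\circ-2\kappa h-(U\otimes U)^\circ,\label{ie}\\
\Delta^{\cD}_fX&=(2\lambda+2K_V+\tr G)X-2G^\circ+O(w).\label{if}
\end{align}
Here $|\cD X|^2$ and $\Delta^{\cD}_f$ involve all four directions of $M$.
\end{lemma}

\begin{proof}
Differentiate $Q|_{T\Sigma}$ in a direction $W$, using $\nabla^\Sigma$ if $W\in T\Sigma$ and $\nabla$ if $W=\partial_r$. The $ee$-component of the result is $-W(w)$, and its $VV$-block is $\frac12W(w)I+\cD_WX$. Its mixed block is $L$ applied to the derivative of $e$. Therefore \eqref{ia} is \eqref{eqD}, while \eqref{ib} and \eqref{ic} are the components of $\dv^\Sigma Q=0$.

Let $\mathcal B=\nabla^\Sigma e$. The Ricci identity on $\Sigma$ is
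\[
(\nabla^\Sigma_W\mathcal B)Y-(\nabla^\Sigma_Y\mathcal B)W=\Rm^\Sigma(W,Y)e .
\]
Its trace in $W$ shows that the right side of \eqref{id} equals $Ric^\Sigma(e,Y)$. By \eqref{gauss}, so does the left side. Taking $W=e$ instead, we obtain
\[
\cD_eB+B^2-\cD^VU+U\otimes U+\Rm^\Sigma(\cdot,e)e=0\quad\text{on }V.
\]
Here $(B^2)^\circ=2\kappa h$. Since $\dim V=2$, \eqref{gauss} gives
\[
(\Rm^\Sigma(\cdot,e)e)^\circ=(Ric^\Sigma|_V)^\circ=X'/r-\lambda X .
\]
This proves \eqref{ie}.

For an orthonormal frame $\{E_\alpha\}$ of $M$, define $C_\alpha\colon V^\perp\to V$ by $C_\alpha\zeta=(\nabla_{E_\alpha}\zeta)^V$. These maps are bounded near $N$. Evaluating them on $\partial_r$ and $e$ gives $\sum C_\alpha C_\alpha^T=G$. Put $P_V=(1-\frac w2)I-X$. Since $P=P_V\oplus(w\,e\otimes e)$, the $VV$-block of $\Delta_fP$ is
\[
\Delta_f^{\cD}P_V-GP_V-P_VG+O(w).
\]
Its traceless part is $-\Delta^{\cD}_fX-2G^\circ+(\tr G)X+O(w)$. The traceless part of the $VV$-block of $2\lambda P-2\Rm*P$ is $-2(\lambda+K_V)X+O(w)$. So \eqref{if} follows from \eqref{std}.
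\end{proof}

We shall expand these identities in polar coordinates $(r,\nu)\mapsto\exp(r\nu)$, where $\nu$ ranges over the unit normal bundle $UN$. From now on, $O(r^j)$ means $r^j$ times an object that is smooth on $[0,\varepsilon)\times UN$. All quantities in Lemma \ref{lemId} are smooth there, as explained in the appendix.

Orient the normal bundle locally, and let $\nu^*$ be the rotation of $\nu$ by $\pi/2$. We choose $e$ so that $e=\nu^*$ at $r=0$. Let $\partial_\theta$ generate the rotations of the fibers of $UN$, and let $\eta=\la\nabla\nu,\nu^*\ra$ be the connection form. We denote horizontal lifts by $Y^H$. We take the frame $\{e_1,e_2\}$ to be $\cD$-parallel along normal rays, and put $\omega=\la\nabla e_1,e_2\ra$. Finally, we define functions $s$, $m$ and $\varrho$ on $N$ by
\begin{equation}\label{defs}
3s=\la\Rm(\nu^*,\nu)\nu,\nu^*\ra,\qquad m=-d\eta(e_1,e_2),\qquad \varrho=\la\Rm(\nu,\nu^*)e_1,e_2\ra .
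\end{equation}
Lemma \ref{lemFocal} will show that $s$ and $m$ are the functions of Theorem \ref{thmB}.

\begin{lemma}\label{lemPolar}
As vector fields in polar coordinates,
\begin{equation}\label{frame}
e_a=e_a^H+O(r),\qquad e=\frac1r\Big(1+\frac s2r^2\Big)\partial_\theta+O(r^2),
\end{equation}
and the remainders are tangent to the level sets of $r$. Moreover,
\begin{equation}\label{lead}
\begin{gathered}
X=rA_\nu+O(r^2),\qquad w=sr^2+O(r^3),\qquad B=A_{\nu^*}+O(r),\\
\tau=-\frac m2r+O(r^2),\qquad \omega(\partial_\theta)=\frac\varrho2r^2+O(r^3).
\end{gathered}
\end{equation}
\end{lemma}

The proof is a Jacobi field computation, given in the appendix. In the next lemma, and afterwards, derivatives of $A$ are taken with the tangential and normal connections of $N$.

\begin{lemma}\label{lemFocal}
On $N$ we have $|A_\nu|^2=2s$ for every unit normal $\nu$, and
\begin{equation}\label{curv}
K_V=\lambda+3s,\qquad K=\lambda+s .
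\end{equation}
On $\{s>0\}$, put $\ell=\frac12\log s$. There we may orient the normal bundle locally so that $A_{\nu^*}=JA_\nu$. With this choice $\varrho=2s-m$, and there is a globally defined vector field $v$ on $\{s>0\}$ such that
\begin{equation}\label{derA}
\begin{gathered}
\dv v=m-2K,\qquad (\dv A)_\nu=A_\nu(\nabla\ell+v),\\
|(\nabla A)_\nu|^2=2s\big(|\nabla\ell|^2+|v|^2\big),\\
\la(\Delta_NA)_\nu,A_\nu\ra=2s\big(\Delta_N\ell+|\nabla\ell|^2-|v|^2\big).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Comparing \eqref{wX} with \eqref{lead} gives $|A_\nu|^2=2s$. By Lemma \ref{lemN}, we have $|\nabla P|^2=3(|A_\nu|^2+|A_{\nu^*}|^2)=12s$ on $N$. So \eqref{bochner} reads $12s=4K_V-4\lambda$. The Gauss equation gives $K=K_V+\det A_\nu+\det A_{\nu^*}=K_V-2s$. This proves \eqref{curv}.

By polarization $A_\nu\perp A_{\nu^*}$, so $A_{\nu^*}=\pm JA_\nu$. Where $s>0$, we choose the orientation that gives the plus sign. Fix a local unit normal field $\nu$ and a frame in which $A_\nu=\sqrt s\operatorname{diag}(1,-1)$. The Ricci equation gives
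\[
-m=d\eta(e_1,e_2)=\varrho+\la A_\nu e_2,A_{\nu^*}e_1\ra-\la A_\nu e_1,A_{\nu^*}e_2\ra=\varrho-2s .
\]
In the same frame,
\[
\nabla_YA=\big(Y(\ell)+\sigma(Y)J\big)A,\qquad\text{where }\sigma=2\omega-\eta .
\]
This equation determines $\sigma J$ independently of all choices. Hence $v=-J\sigma^\sharp$ is globally defined. Since $d\omega(e_1,e_2)=-K$, we get $\dv v=d\sigma(e_1,e_2)=m-2K$. The other formulas in \eqref{derA} follow from the expression for $\nabla A$ and \eqref{alg}.
\end{proof}

\section{The Proof of Theorem \ref{thmB}}\label{secB}

\begin{proof}
In view of Lemma \ref{lemFocal}, only \eqref{main} remains to be proved. We work over $\{s>0\}$ and abbreviate $A_\nu$, $(\nabla A)_\nu$, $(\dv A)_\nu$ to $A$, $\nabla A$, $\dv A$. By \eqref{frame}, derivatives along $V$ preserve $O(r^j)$. Derivatives along $e$ or $\partial_r$ lower $j$ by at most one.

\smallskip
\noindent\emph{Step 1: leading terms.}
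By \eqref{lead}, $h=JA+O(r)$, so that
\begin{equation}\label{Xh}
\la X,h\ra=O(r^2),\qquad \la X,Jh\ra=-2sr+O(r^2),\qquad |h|^2=2s+O(r).
\end{equation}
Since $s$ does not depend on $\theta$, we have $e(w)=O(r^2)$. Equations \eqref{ib}, \eqref{ic} and \eqref{id} now give, in this order,
\begin{equation}\label{kUZ}
\kappa=O(r^2),\qquad U=-r\dv A+O(r^2),\qquad Z=rJ\dv A+O(r^2).
\end{equation}
By \eqref{alg}, $(BB^T)^\circ=2\kappa h+2\tau Jh=mX+O(r^2)$ and $(Q_V^2)^\circ=wX$. Hence
\[
\tr G=4s+O(r),\qquad G^\circ=(s+m)X+O(r^2).
\]
Using also \eqref{curv}, we reduce \eqref{if} to
\begin{equation}\label{lapX}
\Delta_f^{\cD}X=(4\lambda+8s-2m)X+O(r^2).
\end{equation}

\smallskip
\noindent\emph{Step 2: expansion of \eqref{ia}.}
By \eqref{wX}, $D=\frac12|X|^2-\frac54w^2+w^3$. So the left side of \eqref{ia} is
\[
\frac4r\la X,X'\ra-(20s^2+12\lambda s)r^2+O(r^3).
\]
On the right side, $L^2=(1-2w)I-2X+O(r^3)$, and therefore
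\begin{align*}
2|LB|^2&=2(1-2w)\big(|h|^2+2\tau^2\big)-4\la X,(BB^T)^\circ\ra+O(r^3)\\
&=2|h|^2+(m^2-8ms-8s^2)r^2+O(r^3).
\end{align*}
The remaining terms are
\begin{gather*}
\frac32|\nabla w|^2=6s^2r^2+O(r^3),\qquad 2|LU|^2+2|LZ|^2=4r^2|\dv A|^2+O(r^3),\\
|\cD X|^2=|X'|^2+|\cD_eX|^2+r^2|\nabla A|^2+O(r^3).
\end{gather*}
Consequently,
\begin{equation}\label{step2}
\begin{split}
\frac4r\la X,X'\ra={}&|X'|^2+|\cD_eX|^2+2|h|^2\\
&+r^2\big(|\nabla A|^2+4|\dv A|^2+m^2-8ms+18s^2+12\lambda s\big)+O(r^3).
\end{split}
\end{equation}

\smallskip
\noindent\emph{Step 3: elimination of $h$.}
From $|h-\cD_eX|^2\geq0$, \eqref{ie} and \eqref{kUZ}, we get
\begin{align*}
2|h|^2+2|\cD_eX|^2&\geq4e\la h,X\ra-4\la\cD_eh,X\ra\\
&=4e\la h,X\ra+\frac4r\la X,X'\ra+r^2\big(4\la A,\nabla\dv A\ra-8\lambda s\big)+O(r^3).
\end{align*}
By \eqref{frame} and \eqref{Xh}, $e\la h,X\ra=r^{-1}\partial_\theta\la h,X\ra+O(r^3)$. By \eqref{derA} and $A^2=sI$,
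\[
|\dv A|^2+\la A,\nabla\dv A\ra=\dv(A\dv A)=\dv\big(s(\nabla\ell+v)\big).
\]
Fix a point of $N$, and let $[\,\cdot\,]$ denote the mean over its normal circle of radius $r$. Inserting the above inequality in \eqref{step2} and averaging, we arrive at
\begin{equation}\label{step3}
\begin{split}
0\geq{}&\frac{1}{r^2}\big[\,|X'|^2-|\cD_eX|^2\,\big]+|\nabla A|^2+4\dv\big(s(\nabla\ell+v)\big)\\
&+m^2-8ms+18s^2+4\lambda s+O(r).
\end{split}
\end{equation}

\smallskip
\noindent\emph{Step 4: the remaining mean.}
In the radially parallel frame, $X$ is represented by a smooth complex function $\xi$. On the normal plane at the chosen point,
\[
\xi=r\xi_1+r^2\xi_2+r^3\xi_3+O(r^4),
\]
where $\xi_j$ is a homogeneous polynomial of degree $j$ in $\cos\theta$ and $\sin\theta$. The coefficient $\xi_1$ represents $A$. Thus $\partial_\theta\xi_1=i\xi_1$ and $|\xi_1|^2=s$.

The operator $\cD_{\partial_\theta}$ acts on $\xi$ as $\partial_\theta+2i\omega(\partial_\theta)$. By Lemma \ref{lemPolar}, $\cD_e$ therefore acts as
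\[
\frac1r\Big(1+\frac s2r^2\Big)\partial_\theta+i\varrho r+O(r^2).
\]
Put $c=\frac s2+\varrho=\frac52s-m$. Then
\begin{align*}
\cD_e\xi&=i\xi_1+r\partial_\theta\xi_2+r^2(\partial_\theta\xi_3+ic\xi_1)+O(r^3),\\
\cD_e\cD_e\xi&=-r^{-1}\xi_1+\partial_\theta^2\xi_2+r(\partial_\theta^2\xi_3-2c\xi_1)+O(r^2).
\end{align*}
Let $\beta=[\operatorname{Re}\bar\xi_1\xi_3]$. The function $\xi_2$ contains only the frequencies $0$ and $\pm2$. So it is orthogonal to $\xi_1$, and $[|\partial_\theta\xi_2|^2]\leq4[|\xi_2|^2]$. It follows that
\begin{equation}\label{mean}
\begin{split}
\frac1{r^2}\big[\,|X'|^2-|\cD_eX|^2\,\big]
&=2\big(4[|\xi_2|^2]+6\beta\big)-2\big([|\partial_\theta\xi_2|^2]+2\beta+2cs\big)+O(r)\\
&\geq8\beta-4cs+O(r).
\end{split}
\end{equation}

To find $\beta$, we write $\Delta^{\cD}=\sum(\cD_{E_\alpha}\cD_{E_\alpha}+(\dv E_\alpha)\cD_{E_\alpha})$ in the frame $\{\partial_r,e,e_1,e_2\}$. We have $\dv\partial_r=1/r$, $\dv e=2\kappa$ and, since $U=O(r)$, $\dv e_a=\dv_Ne_a+O(r)$. Also $\nabla f=\lambda r\partial_r$. Hence
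\[
\Delta_f^{\cD}X=X''+\Big(\frac1r-\lambda r\Big)X'+\cD_e\cD_eX+r\Delta_NA+O(r^2).
\]
Let $\zeta$ represent $\Delta_NA$. The coefficient of $r$ in \eqref{lapX} is then
\[
9\xi_3+\partial_\theta^2\xi_3-(\lambda+2c)\xi_1+\zeta=(4\lambda+8s-2m)\xi_1 .
\]
We multiply by $\bar\xi_1$, average the real part and use \eqref{derA}. This gives
\[
8\beta=s\big(5\lambda+8s-2m+2c-\Delta_N\ell-|\nabla\ell|^2+|v|^2\big),
\]
that is,
\begin{equation}\label{beta}
8\beta-4cs=s\big(5\lambda+3s-\Delta_N\ell-|\nabla\ell|^2+|v|^2\big).
\end{equation}

\smallskip
\noindent\emph{Step 5: conclusion.}
By \eqref{curv} and \eqref{derA},
\[
\dv\big(s(\nabla\ell+v)\big)=s\big(\Delta_N\ell+2|\nabla\ell|^2+2\la\nabla\ell,v\ra+m-2\lambda-2s\big),
\]
and $|\nabla A|^2=2s(|\nabla\ell|^2+|v|^2)$. Substitute these formulas, \eqref{mean} and \eqref{beta} in \eqref{step3}. Letting $r\to0$ and dividing by $s$, we obtain
\[
3\Delta_N\ell+9|\nabla\ell|^2+8\la\nabla\ell,v\ra+3|v|^2+\lambda+13s-4m+\frac{m^2}{s}\leq0 .
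\]
This is \eqref{main}.
\end{proof}

\section{The Proof of Theorem \ref{thmA} and Corollaries \ref{corA} and \ref{corB}}\label{secA}

We assume the hypotheses of Theorem \ref{thmA} and rescale so that $\lambda=-1$. The proof is divided into two propositions.

\begin{proposition}\label{propTG}
The focal surface $N$ is totally geodesic.
\end{proposition}

\begin{proof}
We argue on a connected component of $N$, which is a complete surface, and suppose that $s\not\equiv0$ on it. Write
\[
\mathcal Q=9|\nabla\ell|^2+8\la\nabla\ell,v\ra+3|v|^2 .
\]
We shall use two decompositions of this form:
\begin{equation}\label{squares}
\mathcal Q=\frac{11}{3}|\nabla\ell|^2+\frac13|4\nabla\ell+3v|^2
=\frac{11}{20}|v-\nabla\ell|^2+\frac1{20}|13\nabla\ell+7v|^2 .
\end{equation}

We first claim that $s$ has no zeros. By \eqref{main} and the first decomposition, $3\Delta_N\ell+\frac{11}{3}|\nabla\ell|^2\leq1$ on $\{s>0\}$. So $\psi=s^{11/18}=e^{11\ell/9}$ satisfies
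\[
\Delta_N\psi=\frac{11}{9}\Big(\Delta_N\ell+\frac{11}{9}|\nabla\ell|^2\Big)\psi\leq\frac{11}{27}\psi .
\]
If $s$ vanishes somewhere, there is a small geodesic disc in $\{s>0\}$ with a zero $y_0$ of $s$ on its boundary. By Hopf's boundary point lemma \cite[Lemma 3.4]{GiTr}, the inward normal derivative of $\psi$ at $y_0$ is positive. But $s$ is smooth and nonnegative, so $\psi\leq C\operatorname{dist}(\cdot,y_0)^{11/9}$ near $y_0$. This contradiction proves the claim.

Thus $\ell$ and $v$ are defined on the whole component, and $\dv v=m+2-2s$ by \eqref{curv} and \eqref{derA}. From \eqref{main} and the second decomposition in \eqref{squares},
\begin{align*}
3\dv(v-\nabla\ell)&\geq3(m+2-2s)+\mathcal Q-1+13s-4m+\frac{m^2}{s}\\
&=\mathcal Q+5+\frac{m^2-ms+7s^2}{s}\ \geq\ \frac{11}{20}|v-\nabla\ell|^2+5 .
\end{align*}
In other words, the vector field $W=\frac{11}{60}(v-\nabla\ell)$ satisfies
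\[
\dv W\geq|W|^2+\frac{11}{36}.
\]
For every compactly supported $\varphi$, integration by parts gives
\[
0\leq\int_N|\nabla\varphi+\varphi W|^2=\int_N|\nabla\varphi|^2-\int_N\big(\dv W-|W|^2\big)\varphi^2
\leq\int_N|\nabla\varphi|^2-\frac{11}{36}\int_N\varphi^2 .
\]
Since $K=s-1\geq-1$ and $\frac{11}{36}>\frac14$, this contradicts Proposition \ref{propCheng}.
\end{proof}

For shrinking solitons, the passage from a totally geodesic focal set to rigidity is the main result of \cite{LLOQWZ}. We need an argument that does not use compactness of $N$.

\begin{proposition}\label{propD}
If $N$ is totally geodesic, then $D\equiv0$ on $M$.
\end{proposition}

\begin{proof}
We first show that $X$ vanishes to infinite order along $N$. Suppose not. Then, over some open subset of $N$, $X$ is represented by $r^j\xi_j+O(r^{j+1})$ with $\xi_j\not\equiv0$. Since $A=0$, we have $j\geq2$.

By \eqref{wX}, both $w$ and $D$ equal $r^{2j}|\xi_j|^2+O(r^{2j+1})$. Then \eqref{ia} shows that $B$, $U$ and $Z$ are $O(r^{j-1})$. In particular $G=O(r^{2j-2})$, and $h$ is represented by $r^{j-1}\chi+O(r^j)$ for some function $\chi$.

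Since $2j-2\geq j$, equation \eqref{if} gives $\Delta_f^{\cD}X=O(r^j)$. By \eqref{frame}, the coefficients of $r^{j-2}$ in this equation and in \eqref{ie} yield
\begin{equation}\label{jet}
\partial_\theta^2\xi_j=-j^2\xi_j,\qquad \partial_\theta\chi=-j\xi_j .
\end{equation}
The coefficient of $r^{2j-2}$ in \eqref{ia} gives
\[
8j|\xi_j|^2\geq2j^2|\xi_j|^2+2|\partial_\theta\xi_j|^2+4|\chi|^2 .
\]
Averaging over a normal circle and using the first equation in \eqref{jet}, we find
\[
[|\chi|^2]\leq j(2-j)[|\xi_j|^2]\leq0 .
\]
So $\chi=0$, and the second equation in \eqref{jet} forces $\xi_j=0$, a contradiction. Hence $X$ and $D$ vanish to infinite order along $N$.

We now propagate this along the normal rays. Since $\tr(QQ')=0$, we have $D'=-\tr(Q^2Q')=\tr(PQQ')$. Therefore \eqref{Dalg} and \eqref{eqD} give, for all $r>0$,
\[
(D')^2\leq2D|Q'|^2\leq\frac8rDD'+24D^2 .
\]
This implies $D'\leq(8/r+5)D$. Hence $r^{-8}e^{-5r}D$ is nonincreasing on each normal ray. It is nonnegative and tends to $0$ as $r\to0$, so it vanishes. By Lemma \ref{lemN}, the normal rays cover $M$.
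\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
\begin{proof}
The potential is nonconstant, since otherwise $R=4\lambda$. Propositions \ref{propTG} and \ref{propD} give $D\equiv0$. By \eqref{Dalg}, the eigenvalues of $P$ are $0,0,1,1$ at every point. Thus $\lambda g\leq Ric\leq0$, and the soliton is rigid by Proposition \ref{propPW}. The Einstein factor of its universal cover is a complete simply connected surface of curvature $\lambda$, that is, a hyperbolic plane.
\end{proof}

\subsection{Proof of Corollary \ref{corA}}
\begin{proof}
The solitons (i)--(iv) have constant scalar curvature. Conversely, suppose that $R=k\lambda$ is constant. If $f$ is constant, then $M$ is Einstein. Otherwise $k\in\{0,2,3,4\}$, by Lemma \ref{lemN} and Proposition \ref{propk1}.

The case $k=2$ is Theorem \ref{thmA}. For the others we use \eqref{traces}. If $k=0$, then $P=0$, and if $k=4$, then $Q=0$. If $k=3$, then $|Q|^2=1$ and $Q\partial_r=\partial_r$, so $Q$ is a projection of rank one. In each case $0\leq P\leq I$, and Proposition \ref{propPW} applies. Finally, a three-dimensional Einstein factor has constant curvature.
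\end{proof}

\subsection{Proof of Corollary \ref{corB}}
\begin{proof}
For $\lambda<0$ this is Corollary \ref{corA}. For $\lambda>0$, complete $4$-dimensional solitons with constant scalar curvature are rigid by \cite{CZ} when $R=2\lambda$, and by \cite{FG,PW} otherwise. For $\lambda=0$, the first identity in \eqref{std} gives $Ric=0$.
\end{proof}

\section{Appendix}

We prove here the expansions in polar coordinates stated in Section \ref{secKey}.

Let $\Pi$ be the orthogonal projection onto $V$, which is smooth across $N$. The fields $\partial_r$, $e$, $e_1$ and $e_2$ pull back to smooth sections of $TM$ over $[0,\varepsilon)\times UN$. Hence $B$, $U$ and $Z$ are smooth there, since they are the values of $-(\nabla\Pi)e$ in the directions $V$, $e$ and $\partial_r$. So is $Q_V/r$, because $Q_V$ vanishes on $N$.

\begin{proof}[Proof of Lemma \ref{lemPolar}]
On $N$ we have $P=\Pi$, and $\nabla_\nu P$ commutes with $\Pi$ by Lemma \ref{lemN}. Differentiating $\Pi P=P\Pi$ shows that $\nabla_\nu\Pi$ also commutes with $\Pi$. Since the derivative of a projection is off-diagonal, $\nabla_\nu\Pi=0$ on $N$. Consequently, along a normal ray, $e_1$, $e_2$ and $e$ agree with parallel fields up to $O(r^2)$. Lemma \ref{lemN} then gives $X=rA_\nu+O(r^2)$.

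The lift $Y^H$ corresponds to the Jacobi field with initial value $Y$ and initial derivative $A_\nu Y$. Both are tangent to $N$, so $\la Y^H,e\ra=O(r^2)$. The field $\partial_\theta$ corresponds to the Jacobi field which, in a parallel frame, reads
\[
\mathcal J=r\nu^*-\frac{r^3}{6}\Rm(\nu^*,\nu)\nu+O(r^4).
\]
By \eqref{defs}, $|\mathcal J|=r-\frac s2r^3+O(r^4)$. Its $V$-component is $O(r^3)$, so also
\[
\la\mathcal J,e\ra=r-\frac s2r^3+O(r^4).
\]
Solving for $e_1,e_2,e$ in terms of $e_1^H,e_2^H,\partial_\theta$ gives \eqref{frame}.

Since $r\mathcal J'=Q\mathcal J$, we have
\[
\la P\mathcal J,\mathcal J\ra=\la\mathcal J-r\mathcal J',\mathcal J\ra=sr^4+O(r^5).
\]
The left side equals $w\la\mathcal J,e\ra^2+O(r^6)$. Hence $w=sr^2+O(r^3)$.

At $r=0$, $Be_a$ is the derivative of $\nu^*$ along $e_a^H$, which is $A_{\nu^*}e_a$. Next, $2\tau=-\la[e_1,e_2],e\ra$. By \eqref{frame}, $[e_1,e_2]=[e_1^H,e_2^H]+O(r)$. The vertical part of $[e_1^H,e_2^H]$ is $-d\eta(e_1,e_2)\partial_\theta=m\partial_\theta$. Therefore $2\tau=-mr+O(r^2)$.

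Finally, the normal derivatives of $e_1$ and $e_2$ vanish on $N$, so $d\omega(\nu,\nu^*)=\varrho$ there. As $\omega(\partial_r)=0$,
\[
\partial_r\big(\omega(\partial_\theta)\big)=d\omega(\partial_r,\partial_\theta)=\varrho r+O(r^2).
\]
Integrating from $r=0$ gives the last formula in \eqref{lead}.
\end{proof}

\end{document}
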